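\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\gam}{\Gamma}
\newcommand{\lam}{\Lambda}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Mod}{Mod}

\title{The simplest mapping class group containing a typical right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every right-angled Artin group on $n$ generators embeds in the mapping class group of a closed surface of genus $O(n^2/\log n)$. We prove this, and we show that it is optimal: for almost every graph $\gam$ on $n$ vertices, an embedding of $A(\gam)$ in $\Mod(S)$ forces $|\chi(S)|\ge cn^2/\log n$. This answers a question of Kim and Koberda up to a constant factor, both for the typical graph and in the worst case. The known obstructions give lower bounds which are at most linear in $n$. We also find the order of the simplest surface whenever the complement of $\gam$ has no $4$--cycle, or is regular and omits a fixed complete bipartite graph.
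\end{abstract}
\maketitle

\section{Introduction}
Throughout, $S$ is a connected orientable surface of finite type with $\chi(S)<0$, and $\Mod(S)$ is its mapping class group. The closed surface of genus $g$ is written $S_g$. A finite simplicial graph $\gam$ defines the \emph{right-angled Artin group}
\[A(\gam)=\langle V(\gam)\mid uv=vu \text{ for } \{u,v\}\in E(\gam)\rangle.\]
We write $n$ for the number of vertices of $\gam$ and $\lam$ for its complement, so that the edges of $\lam$ are the pairs of generators which do not commute. Logarithms are in base two.

Since $A(\gam)$ is always a subgroup of some mapping class group (see \cite{CP}, \cite{Kob}), one can define
\[\sigma(\gam)=\min\{\,|\chi(S)| : A(\gam)\text{ embeds in }\Mod(S)\,\}.\]
Kim and Koberda asked for the surface which realizes this minimum.

\begin{quest}[\cite{KK14}, Question 1.1]
What is $\sigma(\gam)$?
\end{quest}

By a \emph{curve} we mean an isotopy class of essential, nonperipheral, simple closed curves. Two curves \emph{cross} if they have no disjoint representatives. The \emph{curve graph} $\cC(S)$ has the curves as vertices, with distinct curves adjacent when they do not cross. The largest size $\xi(S)$ of a clique in $\cC(S)$ is at most $\frac32|\chi(S)|$.

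The usual plumbing construction, with one intersection point for each edge of $\lam$, gives $\sigma(\gam)=O(n^2)$. Several lower bounds are known. By Birman, Lubotzky and McCarthy \cite{BLM}, if $A(\gam)$ embeds in $\Mod(S)$ then no clique of $\gam$ has more than $\xi(S)$ vertices. Kim and Koberda \cite{KK14} proved that $\gam$ must be an induced subgraph of the graph $\cC(S)_k$ of multicurves, and they deduced a bound on the chromatic number of $\gam$ (cf.\ \cite{GGV}). From the same condition, Bering, Conant and Gaster \cite{BCG} obtained a bound on an invariant called nested complexity length. Katayama and Kuno \cite{KaKu} found the exact answer when $\lam$ is a path.

None of these lower bounds is more than linear in $n$. In fact, every graph on $n\ge2$ vertices is an induced subgraph of $\cC(S_n)_k$. To see this, take a pair of crossing curves $a_v,b_v$ in a separate handle for each vertex $v$, and send $v$ to the multicurve consisting of $a_v$ and the $b_u$ with $\{u,v\}\in E(\lam)$. Our main result closes the gap between the linear and the quadratic estimates.

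\begin{thm}\label{t:main}
There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item If $\gam$ has $n\ge2$ vertices and $g\ge Cn^2/\log n$, then $\gam$ is an induced subgraph of $\cC(S_g)$, and $A(\gam)$ embeds in $\Mod(S_g)$.
\item The proportion of graphs $\gam$ on $\{1,\ldots,n\}$ for which $\sigma(\gam)\ge cn^2/\log n$ tends to one as $n\to\infty$.
\end{enumerate}
\end{thm}

Thus $\sigma(\gam)$ has order $n^2/\log n$ for almost every graph, and so does its maximum over all graphs. In particular, the largest $n$ for which $\Mod(S_g)$ contains every right-angled Artin group on $n$ generators has order $\sqrt{g\log g}$. The same is true of the largest $n$ for which $\cC(S_g)$ contains every graph on $n$ vertices as an induced subgraph. Matrix groups are far more economical, since $A(\gam)$ always embeds in $\mathrm{GL}_{2n}(\mathbb Z)$ by \cite{DJ}.

The method also applies to individual graphs. We call a graph \emph{$K_{t,t}$--free} if it has no subgraph, induced or not, isomorphic to the complete bipartite graph $K_{t,t}$. We always take $t\ge2$.

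\begin{thm}\label{t:sparse}
There are constants $c,C>0$ with the following properties. Let $m$ be the number of edges of the complement $\lam$ of $\gam$.
\begin{enumerate}
\item If $\lam$ has no $4$--cycle, then $c(n+m)\le\sigma(\gam)\le C(n+m)$.
\item If $\lam$ is regular and $K_{t,t}$--free, then $c(n+m)/t^4\le\sigma(\gam)\le C(n+m)$.
\end{enumerate}
\end{thm}

For example, $\sigma(\gam)$ has order $n^{3/2}$ when $\lam$ is the incidence graph of a finite projective plane. For each fixed $s\ge2$, the bipartite norm graphs of \cite{KRS} give explicit examples of order $n^{2-1/s}$.

The lower bounds rest on a decomposition theorem for families of curves. A \emph{$\lam$--system} on $S$ is a finite set of curves, each carrying a nonempty set of \emph{labels} from $V(\lam)$, such that whenever two curves cross, every label of one is adjacent in $\lam$ to every label of the other. A label may be carried by many curves. Once representatives of the curves are chosen, the \emph{weight} of a subset of $S$ is the number of distinct labels carried by the curves which meet it.

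\begin{thm}\label{t:tri}
There is an absolute constant $K$ with the following property. Let $\lam$ be $K_{t,t}$--free, and consider a $\lam$--system on $S$ in which each curve carries fewer than $t$ labels. Then there are representatives of the curves, disjoint unless the curves cross, a finite set $Z\subset S$ missing them, and an ideal triangulation of $S\setminus Z$ with at most $K|\chi(S)|$ triangles, each of weight at most $Kt$.
\end{thm}

No bound on intersection numbers is assumed. This is the essential point, because an embedding of $A(\gam)$ gives no control over them. Theorem~\ref{t:tri} resembles the cutting lemma for line arrangements \cite{CF}. Applied to curves labelled by themselves, it shows that a $K_{t,t}$--free crossing graph of curves on $S$ has $O(t^2|\chi(S)|)$ edges. For strings in the plane, analogous bounds in terms of the number of strings are due to Fox and Pach \cite{FP} and to Lee \cite{Lee}.

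To prove Theorem~\ref{t:main}(2), we use the triangulation to describe a definite fraction of the edges of $\lam$ with few bits, which is impossible for a random graph. The passage from embeddings to curves is taken from \cite{KK14}, \cite{KK16} and \cite{KaKu}. Theorem~\ref{t:main}(1) is a short consequence of Lupanov's decomposition of a graph into complete bipartite graphs \cite{Lup} (see also \cite{CES}). We make no attempt to optimize the constants.

\section{The proof of Theorem \ref{t:tri}}
We first find $O(|\chi(S)|)$ points from which all of $S$ can be reached by paths of weight $O(t)$. We then cut $S$ along such paths.

If $S$ is closed, realize the curves by geodesics and delete a point which misses them. This does not change which curves cross, and it multiplies $|\chi(S)|$ by at most $3/2$. So we assume that $S$ has a puncture. Give $S$ a complete hyperbolic metric of finite area, realize the curves by geodesics, and fix any geodesic ideal triangulation. It has $2|\chi(S)|$ triangles and $3|\chi(S)|$ edges.

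Lift all of this to $\HH$. The lifts of the curves will be called \emph{lines}, and each line carries the labels of its curve. Distinct lines have no common endpoint, no line ends at a vertex of the triangulation, and each edge crosses finitely many lines. For a set $\mathcal A$ of lines, let $\|\mathcal A\|$ be the number of labels which they carry. Since $\lam$ is $K_{t,t}$--free,
\begin{equation}\label{e:free}
\text{if every line of $\mathcal A$ crosses every line of $\mathcal B$, then $\|\mathcal A\|<t$ or $\|\mathcal B\|<t$.}
\end{equation}

A point $p\in\HH$ is \emph{generic} if it lies on no line. The \emph{shadow} of a line, seen from a generic point $p$, is the closed arc at infinity bounding the half-plane which does not contain $p$. Disjoint lines have shadows which are nested or disjoint. Hence,
\begin{equation}\label{e:shadow}
\text{if two shadows meet and neither contains the other, then the lines cross.}
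\end{equation}
For a set $\tau$ of two or three points at infinity, let $D_p(\tau)$ be the set of lines whose shadow from $p$ contains at least two points of $\tau$. Say that $p$ is \emph{close} to an edge with endpoints $y,z$ if $\|D_p(\{y,z\})\|<t$. Call an edge \emph{thin} if the lines which cross it carry fewer than $4t$ labels.

Next we record some places where a line turns away from a bundle of other lines. Let $f,f'$ be distinct sides of a triangle $\Delta$ in $\HH$, with common vertex $w$. The \emph{turning lines} of $(\Delta,f,f')$ are the lines which cross $f$ and the third side of $\Delta$. Each of them has an endpoint in the arc at infinity cut off by $f$ away from $\Delta$. Order them by these endpoints, starting from $w$. Suppose a label $v$ is carried by a turning line. Let $\ell$ be the first such line, and let $\zeta$ be its endpoint in this arc. We call $(\Delta,f,f',v)$ a \emph{marker} if the turning lines before $\ell$ carry fewer than $6t$ labels. A generic point $p$ is \emph{close} to this marker if $\|D_p(\tau)\|<9t$, where $\tau$ consists of $\zeta$ and the two endpoints of $f'$.

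Each triple $(\Delta,f,f')$ has fewer than $7t$ markers. So there are at most $84\,t\,|\chi(S)|$ orbits of markers under the deck group.

\begin{lemma}\label{l:marker}
Every generic point is close to a thin edge, or is close to $t$ markers with distinct labels.
\end{lemma}

\begin{proof}
Let $p$ be generic, and let $x,y,z$ be the vertices of a triangle containing $p$. No shadow contains all three vertices. By \eqref{e:shadow}, every line of $D_p(\{x,y\})$ crosses every line of $D_p(\{y,z\})$. By \eqref{e:free}, we may assume that $p$ is close to the edge $e_0$ joining $y$ and $z$. If $e_0$ is thin we are done, so suppose it is not.

\emph{Choosing a bundle near $p$.} Let $A$ and $B_0$ be the two closed arcs at infinity bounded by $y$ and $z$. List the lines crossing $e_0$ as $\ell_1,\ldots,\ell_N$, in the order of their endpoints along $A$ from $y$ to $z$. The shadow of $\ell_i$ contains exactly one of $y$ and $z$, and we call $\ell_i$ a $y$--line or a $z$--line accordingly. By \eqref{e:shadow}, each $z$--line crosses every later $y$--line. Let $j$ be the least index for which the $z$--lines among $\ell_1,\ldots,\ell_j$ carry at least $t$ labels, or let $j=N$ if there is no such index. Then the $z$--lines before $\ell_j$ carry fewer than $t$ labels. By \eqref{e:free}, so do the $y$--lines after $\ell_j$.

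Starting from $\ell_j$ and adding one line at a time, we obtain a set $\cW_0$ of consecutive lines of the list with
\[\ell_j\in\cW_0,\qquad 4t\le\|\cW_0\|<5t.\]
Let $J$ be the smallest closed subarc of $A$ containing their endpoints in $A$. Thus $\cW_0$ is the set of all lines joining $J$ to $B_0$.

Let $\mathcal N$ be the set of lines whose shadow meets both $J$ and $B_0$. Such a shadow contains $y$ or $z$. So a line of $\mathcal N$ lies in $D_p(\{y,z\})$, or lies in $\cW_0$, or is a $y$--line after $\ell_j$, or is a $z$--line before $\ell_j$. It follows that $\|\mathcal N\|<8t$.

\emph{Following the bundle.} Suppose that the edge $e_{i-1}$, the arc $B_{i-1}$ bounded by its endpoints, and the set $\cW_{i-1}$ of lines joining $J$ to $B_{i-1}$ have been defined. Let $\Delta_i$ be the triangle with side $e_{i-1}$ whose third vertex lies in $B_{i-1}$. This vertex divides $B_{i-1}$ into two closed arcs. Choose one of them, $B_i$, so that the set $\cW_i$ of lines joining $J$ to $B_i$ satisfies $\|\cW_i\|\ge\|\cW_{i-1}\|/2$. Let $e_i$ be the side of $\Delta_i$ joining the endpoints of $B_i$.

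The arcs $B_i$ shrink to a point, so eventually $\cW_i$ contains at most one line. Let $k$ be the first index with $\|\cW_k\|<2t$. Then $\|\cW_k\|\ge t$. By \eqref{e:free}, the set $\mathcal X$ of lines which cross every line of $\cW_k$ satisfies $\|\mathcal X\|<t$.

Let $1\le i\le k$, and let $\tau$ consist of a point of $J$ and the endpoints of $e_i$. We claim that
\begin{equation}\label{e:close}
\|D_p(\tau)\|<9t.
\end{equation}
Indeed, the shadow of a line of $D_p(\tau)$ contains an endpoint of $e_i$, so it meets $B_0$. If it also meets $J$, then the line is in $\mathcal N$. Otherwise it contains both endpoints of $e_i$ and misses $J$. It then contains $B_i$, and the line is in $\mathcal X$. This proves \eqref{e:close}.

\emph{Finding the markers.} At least $4t-2t-t=t$ labels are carried by $\cW_0$ but by neither $\cW_k$ nor $\mathcal X$. Let $v$ be one of them, and choose $i$ so that $v$ is carried by $\cW_{i-1}$ but not by $\cW_i$. Consider the turning lines of $(\Delta_i,e_{i-1},e_i)$. They are ordered along an arc which contains $J$. A turning line whose endpoint is in $J$ belongs to $\cW_0$. A turning line whose endpoint precedes $J$ separates $J$ from $B_i$ at infinity, so it belongs to $\mathcal X$.

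Some turning line with an endpoint in $J$ carries $v$, and no line of $\mathcal X$ does. Hence the first turning line which carries $v$ has its endpoint in $J$. The turning lines before it lie in $\cW_0\cup\mathcal X$, so they carry fewer than $6t$ labels. Thus $(\Delta_i,e_{i-1},e_i,v)$ is a marker, and $p$ is close to it by \eqref{e:close}.
\end{proof}

\begin{lemma}\label{l:net}
There is a set $Z_0\subset S$ of at most $87|\chi(S)|$ points, missing the curves, such that every point of $S$ is joined to $Z_0$ by a path of weight less than $21t$.
\end{lemma}

\begin{proof}
Suppose that a line separates two generic points $p$ and $p'$. Its shadows from $p$ and from $p'$ cover the circle at infinity. So it belongs to $D_p(\tau)\cup D_{p'}(\tau)$ for every triple $\tau$. Similarly, it either crosses a given edge with endpoints $y,z$, or belongs to $D_p(\{y,z\})\cup D_{p'}(\{y,z\})$. It follows that if $p$ and $p'$ are close to the same marker or to the same thin edge, then the geodesic segment between them projects to a path of weight less than $18t$.

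Choose a maximal family of generic points, each close to markers in at least $t$ orbits, such that no orbit is used by two of the points. Here a point \emph{uses} an orbit if it is close to some marker in it. The family has at most $84|\chi(S)|$ members. For each orbit of thin edges, add one generic point close to an edge of that orbit, if there is such a point. Let $Z_0$ be the image of all these points in $S$.

Markers with distinct labels lie in distinct orbits. By Lemma~\ref{l:marker} and maximality, every generic point shares a close marker or a close thin edge with some lift of a point of $Z_0$. This deals with generic points.

The lines through a nongeneric point cross pairwise, and so they carry fewer than $3t$ labels. Indeed, a minimal subfamily with at least $t$ labels has fewer than $2t$, and \eqref{e:free} applies to the remaining lines. A short path to a generic point therefore adds less than $3t$ to the weight.
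\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tri}]
Put $r=21t$. Remove from $S$ small open neighborhoods of the punctures and of the points of $Z_0$, with closures missing the curves. We get a compact surface $\Sigma$ with $|\chi(\Sigma)|\le88|\chi(S)|$.

We will cut $\Sigma$ successively along properly embedded arcs, producing connected \emph{pieces} with corners. The arcs are transverse to the curves, and their endpoints avoid the curves and the existing corners. Each cut creates four corners. For a piece $P$, define
\[\kappa(P)=\#\{\text{corners of }P\}-4\chi(P).\]
A cut raises the total Euler characteristic by one, so the sum of $\kappa$ over all pieces stays equal to $4|\chi(\Sigma)|$. Call a cut \emph{admissible} if its arc has weight less than $2r$ and all resulting pieces have $\kappa\ge1$. After $j$ admissible cuts there are at most $4|\chi(\Sigma)|$ pieces, whose Euler characteristics add up to $\chi(\Sigma)+j$. Hence $j\le5|\chi(\Sigma)|$. Make admissible cuts until no more are possible. We claim that each remaining piece $P$ is a disk with at most eight corners.

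Call a connected, relatively open subset of $P$ \emph{small} if it meets $\partial P$ and has weight less than $r$. The small sets cover $P$. To see this, follow a path given by Lemma~\ref{l:net} until it first reaches $\partial P$, and take a thin neighborhood of it.

Suppose that $P$ is not a disk. Then some path $\alpha$ with endpoints on $\partial P$ is nonzero in $H_1(P,\partial P;\mathbb Z/2)$. Subdivide $\alpha$ into paths $\alpha_1,\ldots,\alpha_q$ contained in small sets $U_1,\ldots,U_q$. For $1<i\le q$, let $\beta_i$ be a path in $U_i$ from the initial point of $\alpha_i$ to $\partial P$. Let $\beta_1$ and $\beta_{q+1}$ be constant. The classes of the paths $\beta_i^{-1}\alpha_i\beta_{i+1}$ add up to that of $\alpha$, so one of them is nonzero. This path lies in the union of at most two small sets. Put it in general position there, and smooth each double point in the way which keeps it connected. The result is an embedded arc of weight less than $2r$ in a nonzero homology class. It does not separate $P$, so cutting along it is admissible. This is a contradiction.

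Now suppose that $P$ is a disk with at least nine corners. Divide $\partial P$ into three closed arcs $A_1,A_2,A_3$, each with at least three corners in its interior. Let $O_i$ be the union of the small sets which meet $A_i$. These three open sets cover $P$, and $A_i\subset O_i$. By Sperner's lemma, in its covering form, they have a common point. So there are small sets $U_1,U_2,U_3$ with a common point, and points $a_i\in U_i$ in the interior of $A_i$ which avoid the corners and the curves.

The points $a_i$ cut $\partial P$ into three arcs. One of these, say the arc between $a_1$ and $a_2$, contains at least three corners. Its complement contains $A_3$, and so also contains at least three corners. An arc from $a_1$ to $a_2$ in $U_1\cup U_2$ thus cuts $P$ into two disks with at least five corners each. This cut is admissible, and the claim follows.

Each side of a piece lies in $\partial\Sigma$ or in one of the cutting arcs. No curve is contained in a disk, so every curve meeting a piece meets its boundary. Hence each piece has weight less than $16r$. Also, every component of $\partial\Sigma$ meets a cutting arc, because each piece is a disk with at least five corners.

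Collapse each component of $\partial\Sigma$ to a point, thereby recovering $S$ with its punctures filled in. The $j$ cutting arcs become a graph with at most $3j$ edges. Its vertices include the punctures, and its faces are the interiors of the pieces. Cone off each face from a point missing the curves, and let $Z$ be the set of vertices other than the punctures. This gives an ideal triangulation of $S\setminus Z$ with at most $6j\le2640|\chi(S)|$ triangles, each of weight less than $336t$. Allowing for the closed case, we may take $K=4000$.
\end{proof}

\section{The proof of Theorem \ref{t:main}}
For the upper bound we need the following result.

\begin{thm}[Koberda, \cite{Kob}]\label{t:kob}
If $\gam$ is an induced subgraph of $\cC(S)$, then $A(\gam)$ embeds in $\Mod(S)$.
\end{thm}

\begin{lemma}\label{l:upper}
Suppose that the edges of $\lam$ are partitioned into complete bipartite subgraphs whose numbers of vertices add up to $N$. Then $\gam$ is an induced subgraph of $\cC(S_g)$ for every $g>n+N$.
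\end{lemma}

\begin{proof}
For each of the subgraphs, with sides $X$ and $Y$, take an oriented square containing disjoint horizontal arcs indexed by $X$ and disjoint vertical arcs indexed by $Y$. The arcs run from side to side of the square. For each vertex $v$, take one more disk containing a single arc indexed by $v$. Order the arcs indexed by $v$ cyclically, and join each to the next by a band which respects the orientations.

We obtain a compact oriented surface $\Sigma$ with $n+N$ bands, and a simple closed curve $c_v$ for each vertex $v$. The curves $c_u$ and $c_v$ meet transversely in one point if $\{u,v\}\in E(\lam)$, and they are disjoint otherwise. Each $c_v$ runs once over a band which the others miss, so the $c_v$ are linearly independent in homology. They remain so in the double of $\Sigma$, which retracts onto $\Sigma$. The genera of the components of the double add up to $b_1(\Sigma)\le n+N$. Take the connected sum of these components and of some tori, away from the curves, to get $S_g$. The $c_v$ are then distinct vertices of $\cC(S_g)$, and they span a copy of $\gam$.
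\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
We recall Lupanov's decomposition \cite{Lup}. Order the vertices, and split them into $\lceil n/s\rceil$ blocks of size at most $s=\lceil\frac12\log n\rceil$. For each block $B$ and each nonempty $X\subset B$, let $Y$ be the set of vertices $v$ such that $X$ is exactly the set of $\lam$--neighbors of $v$ which lie in $B$ and precede $v$. The complete bipartite graphs with sides $X$ and $Y$ partition the edges of $\lam$. For a fixed block the sets $Y$ are disjoint, so
\[N\le\lceil n/s\rceil\,(n+s2^s)=O(n^2/\log n).\]
Now apply Lemma~\ref{l:upper} and Theorem~\ref{t:kob}.
\end{proof}

For the lower bound we must consider arbitrary embeddings. A \emph{multi-twist} is a product of nonzero powers of Dehn twists about distinct, pairwise noncrossing curves, and these curves form its \emph{support}. We use the standard fact that the supports of commuting multi-twists do not cross. The next result comes from the proof of \cite[Lemma 3.3]{KK14}, and it is stated in this form in \cite{KK16}.

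\begin{thm}[Kim--Koberda]\label{t:kk}
If $A(\gam)$ embeds in $\Mod(S)$, then there is an embedding which sends every vertex of $\gam$ to a multi-twist.
\end{thm}

The following path lifting property is due to Katayama and Kuno \cite[Proposition 3.9]{KaKu}; see also \cite{LL}. We include a proof for the reader's convenience.

\begin{lemma}\label{l:lift}
If $A(\gam)$ embeds in $\Mod(S)$, then there is a $\lam$--system on $S$ with the following property. For every induced path $v_0,\ldots,v_k$ in $\lam$, there are curves $c_0,\ldots,c_k$ in the system such that $c_i$ carries $v_i$ and consecutive curves cross.
\end{lemma}

\begin{proof}
Let $\phi$ be an embedding as in Theorem~\ref{t:kk}, and let $\mu_v$ be the support of $\phi(v)$. Giving the label $v$ to each curve of $\mu_v$ defines a $\lam$--system.

Given an induced path, put $Y_0=\mu_{v_0}$, and let $Y_i$ be the set of curves of $\mu_{v_i}$ which cross some curve of $Y_{i-1}$. It suffices to show that $Y_k$ is nonempty. Define $g_0=v_0$ and $g_i=v_ig_{i-1}v_i^{-1}$. A curve of $\mu_{v_i}\setminus Y_i$ crosses no curve of $Y_{i-1}$. Since the path is induced, it crosses no curve of $Y_0\cup\cdots\cup Y_{i-2}$ either. By induction, $\phi(g_i)$ is a product of twists about curves of $Y_0\cup\cdots\cup Y_i$, and it is obtained by conjugating $\phi(g_{i-1})$ by a product of twists about curves of $Y_i$. If $Y_k$ were empty, we would have $\phi(g_k)=\phi(g_{k-1})$. But the word $v_k\cdots v_1v_0v_1^{-1}\cdots v_k^{-1}$ is reduced in $A(\gam)$ and involves $v_k$, so $g_k\ne g_{k-1}$.
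\end{proof}

Suppose now that $\lam$ is $K_{t,t}$--free, and fix a $\lam$--system on $S$. Call a curve \emph{light} if it carries fewer than $t$ labels, and \emph{heavy} otherwise. The curves which cross a given heavy curve carry fewer than $t$ labels in total. In particular no two heavy curves cross, so there are at most $\xi(S)$ of them.

Apply Theorem~\ref{t:tri} to the light curves. Give $S\setminus Z$ a complete hyperbolic metric in which the triangles are geodesic ideal triangles, and straighten the light curves. Two of the resulting geodesics intersect exactly when the corresponding curves cross in $S$. A curve which missed an edge still misses it. So for each triangle $\Delta$, the set $L_\Delta$ of labels carried by the light curves meeting $\Delta$ has at most $Kt$ elements.

A \emph{threshold relation} on a finite set $L$ is a set of the form
\[\{(u,w)\in L\times L: h(u)>h'(w)\},\]
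where $h,h'\colon L\to\mathbb R$ have disjoint images. Its restriction to a subset of $L$ is again a threshold relation.

\begin{lemma}\label{l:threshold}
One can assign three threshold relations on $L_\Delta$ to each triangle $\Delta$ so that the following hold.
\begin{enumerate}
\item Every pair in these relations is an edge of $\lam$.
\item If two light curves cross and carry labels $u$ and $w$ respectively, then they both meet a triangle such that one of its relations contains $(u,w)$ or $(w,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\Delta$ to a triangle in $\HH$ with vertices $x,y,z$. We define one relation for each side, say for $yz$. Parametrize the open arc at infinity between $y$ and $z$ which misses $x$ by $(0,1)$, from $y$ to $z$. Each lift of a light curve which crosses $yz$ has a \emph{position} in $(0,1)$, given by its endpoint in this arc. Let $h(u)$ be the largest position of a lift which carries $u$ and crosses $yz$ and $xy$, or $0$ if there is none. Let $h'(w)$ be the smallest position of a lift which carries $w$ and crosses $yz$ and $xz$, or $1$ if there is none.

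A lift of the first kind crosses a lift of the second kind exactly when its position is the larger one. So $h(u)>h'(w)$ if and only if some lift of the first kind carrying $u$ crosses some lift of the second kind carrying $w$. This proves (1).

Two crossing lifts meet in some triangle. Each of them crosses two sides of it, so they cross a common side. Follow them from this side through successive triangles. Since they have no common endpoint, they eventually enter a triangle through the same side and leave through different sides. This proves (2).
\end{proof}

For a label $v$, consider the subgraph of the trivalent dual graph of the triangulation spanned by the triangles $\Delta$ with $v\in L_\Delta$. Its components are the \emph{patches} of $v$. The triangles met by a light curve carrying $v$ all belong to one patch of $v$. If there are $T$ triangles, then the sizes of all the patches add up to at most $KtT$. Call a patch \emph{large} if it has at least $t$ triangles. Let $L^*_\Delta$ be the set of labels having a large patch which contains $\Delta$. Restrict the relations of Lemma~\ref{l:threshold} to the sets $L_\Delta^*$, and let $E$ be their union.

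There are few possibilities for $E$. To make this precise, take $V(\lam)=\{1,\ldots,n\}$ and $t=\lceil3\log n\rceil$. For $\delta>0$, consider the following abstract data:
\begin{itemize}
\item a trivalent graph with $T\le\delta n^2/\log n$ vertices, in which loops and multiple edges are allowed;
\item a list of connected sets of vertices, each of size at least $t$ and each with a label in $\{1,\ldots,n\}$, whose sizes add up to at most $KtT$;
\item for each vertex $\Delta$, three threshold relations on the set $L^*_\Delta$ of labels of the listed sets which contain $\Delta$.
\end{itemize}
Let $\mathcal E(n,\delta)$ be the family of all sets which occur as the union of these $3T$ relations. This family does not depend on $\lam$ or on $S$.

\begin{lemma}\label{l:count}
For every $\epsilon>0$ there is a $\delta>0$ such that $|\mathcal E(n,\delta)|\le2^{\epsilon n^2}$ for all large $n$.
\end{lemma}

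\begin{proof}
Assume that $\delta<1/2$ and that $n$ is large. All implied constants are absolute. Note that $T\le n^2$ and $tT=O(\delta n^2)$.

A trivalent graph is given by a pairing of $3T$ half-edges, so there are $2^{O(\delta n^2)}$ choices for the graph. The list has at most $KT$ members. Specifying a label and a base vertex for each of them takes $O(T\log n)=O(\delta n^2)$ bits. A connected set of size $s$ with a given base vertex is determined by $3s$ bits: explore it from the base vertex, and at each vertex reached record which of the three neighbors belong to the set. This takes at most $3KtT$ bits in all. So there are $2^{O(\delta n^2)}$ choices for the graph together with the sets $L^*_\Delta$.

Fix these choices. Enumerate the relations as $R_1,\ldots,R_{3T}$, where $R_i$ is a relation on $L_i$, and put $R_i'=R_i\setminus\bigcup_{j<i}R_j$. The \emph{degrees} of a set $X\subset L_i\times L_i$ are the numbers of pairs in $X$ with a given first coordinate, and the numbers with a given second coordinate.

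We claim that $R_i'$ is determined by its degrees together with $R_1',\ldots,R_{i-1}'$. The argument is the one used by Chow for threshold functions \cite{Chow}. Let $U=(L_i\times L_i)\setminus\bigcup_{j<i}R_j'$, and let $h,h'$ define $R_i$. For $X\subset U$, the sum
\[\sum_{(u,w)\in X}\bigl(h(u)-h'(w)\bigr)\]
depends only on the degrees of $X$. It is maximized by $X=R_i'$ and by no other subset of $U$. Hence no other subset of $U$ has the same degrees as $R_i'$, which proves the claim.

The union of the relations is therefore determined by the degrees of all the $R_i'$. These form a sequence of $M\le6KtT=O(\delta n^2)$ nonnegative integers. Since the $R_i'$ are disjoint, the sum of the sequence is at most $2n^2$. The number of such sequences is
\[\binom{2n^2+M}{M}\le2^{O(\delta\log(1/\delta)\,n^2)}.\]
The lemma follows by taking $\delta$ small.
\end{proof}

We can now prove the lower bound.

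\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Choose $\delta$ as in Lemma~\ref{l:count} for $\epsilon=2^{-23}$. Put $t=\lceil3\log n\rceil$ and $j=\lceil3\log\log n\rceil$. If $\gam$ is a uniformly random graph on $\{1,\ldots,n\}$, then so is $\lam$. With probability tending to one, $\lam$ has the following properties.
\begin{enumerate}
\item[(a)] It is $K_{t,t}$--free.
\item[(b)] For each set $X$ of at most $j$ vertices and each $X'\subset X$, the number of vertices outside $X$ whose set of neighbors in $X$ is $X'$ lies between $2^{-|X|-1}n$ and $2^{-|X|+1}n$.
\item[(c)] No member of $\mathcal E(n,\delta)$ consists of edges of $\lam$ and includes at least $2^{-22}n^2$ distinct edges.
\end{enumerate}
Indeed, (a) fails with probability at most $n^{2t}2^{-t^2}\le n^{-t}$. Property (b) follows from the Chernoff bound and a union bound. Property (c) fails with probability at most $2^{(\epsilon-2^{-22})n^2}$.

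Let $n$ be large, and let $\lam$ satisfy (a), (b) and (c). Suppose that $A(\gam)$ embeds in $\Mod(S)$ with
\[|\chi(S)|\le\frac{\delta}{K}\cdot\frac{n^2}{\log n}.\]
Take the $\lam$--system of Lemma~\ref{l:lift}, and construct the triangulation, the patches and the set $E$ as above. Then $E\in\mathcal E(n,\delta)$, and $E$ consists of edges of $\lam$. We will contradict (c).

Call a triple $(u,v,w)$ of vertices \emph{bad} in either of the following cases:
\begin{enumerate}
\item[(i)] some heavy curve carrying $v$ crosses a curve carrying $u$ and a curve carrying $w$;
\item[(ii)] some patch of $v$ which is not large contains triangles $\Delta,\Delta'$ with $u\in L_\Delta$ and $w\in L_{\Delta'}$.
\end{enumerate}
We claim that there are $o(n^3)$ bad triples.

Consider a heavy curve. Let $W$ be its set of labels, and let $D$ be the set of labels of the curves which cross it. It accounts for at most $|W||D|^2$ triples of type (i), and $|D|<t$. If $|D|\le j$, this is at most $nj^2$. If $|D|>j$, then $W$ consists of common neighbors of $j$ vertices. In that case $|W|\le2n/\log^3n$ by (b), so $|W||D|^2\le n$. There are $O(n^2/\log n)$ heavy curves, and hence $O(n^3j^2/\log n)=o(n^3)$ triples of type (i).

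There are at most $KtT$ patches, and one which is not large accounts for at most $(Kt^2)^2$ triples of type (ii). This gives $O(n^2\log^4n)$ triples, and the claim follows.

By (b), there are at least $2^{-20}n^6$ sequences $v_0,\ldots,v_5$ which form an induced path in $\lam$. By the claim, at least $2^{-21}n^6$ of them contain no bad triple $(v_{i-1},v_i,v_{i+1})$. Take such a path, and let $c_0,\ldots,c_5$ be the curves given by Lemma~\ref{l:lift}. Since there is no triple of type (i), the curves $c_1,c_2,c_3,c_4$ are light. For $i=2,3$, the curve $c_i$ crosses the light curves $c_{i-1}$ and $c_{i+1}$. Since there is no triple of type (ii), the patch of $v_i$ containing $c_i$ is large. By Lemma~\ref{l:threshold}(2), the set $E$ contains $(v_2,v_3)$ or $(v_3,v_2)$.

An edge is the middle edge of at most $2n^4$ of these sequences. So $E$ includes at least $2^{-22}n^2$ distinct edges, contrary to (c).
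\end{proof}

\section{The proof of Theorem \ref{t:sparse}}
The upper bounds follow from Theorem~\ref{t:kob} and Lemma~\ref{l:upper}, applied to the partition of $E(\lam)$ into single edges.

For the lower bounds, suppose that $\lam$ is $K_{t,t}$--free and that $A(\gam)$ embeds in $\Mod(S)$. Take the $\lam$--system of Lemma~\ref{l:lift}. Let $F_1$ be the set of pairs $\{v,w\}$ such that a light curve carrying $v$ crosses a light curve carrying $w$. Two crossing curves meet a common triangle, so Theorem~\ref{t:tri} gives $|F_1|\le K^3t^2|\chi(S)|$. Let $F_2$ be the set of pairs of distinct labels carried by curves which cross a common heavy curve. Then $|F_2|\le t^2\xi(S)$. Thus $F=F_1\cup F_2$ satisfies
\begin{equation}\label{e:F}
|F|\le2K^3t^2|\chi(S)|.
\end{equation}
Lift an induced path $u,v,w,x$ of $\lam$ to curves. Either both middle curves are light or one of them is heavy, so
\begin{equation}\label{e:path}
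\{v,w\}\in F_1,\quad\text{or}\quad\{u,w\}\in F_2,\quad\text{or}\quad\{v,x\}\in F_2.
\end{equation}
Recall also that an independent set of $\lam$ has at most $\xi(S)$ vertices, by \cite{BLM}.

\begin{proof}[Proof of Theorem \ref{t:sparse}(1)]
Here $t=2$, so $F_2$ is empty. Let $\{v,w\}$ be an edge of $\lam$ whose endpoints have degree at least three. They have at most one common neighbor. So there are a neighbor $u\ne w$ of $v$ which is not adjacent to $w$, and a neighbor $x\ne v$ of $w$ which is not adjacent to $v$. The path $u,v,w,x$ is induced, because $\lam$ has no $4$--cycle. By \eqref{e:path}, the edge $\{v,w\}$ is in $F_1$.

The vertices of degree at most two span a $3$--colorable subgraph of $\lam$, so there are at most $3\xi(S)$ of them. It follows that $m\le|F_1|+6\xi(S)$ and $n\le3\xi(S)+m$. Hence $n+m=O(|\chi(S)|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sparse}(2)]
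Let $d$ be the degree of $\lam$. There is an independent set of size at least $n/(d+1)$, so
\[\xi(S)\ge\frac{n}{d+1}\ge\frac{n+m}{(d+1)^2}.\]
This suffices if $d<20t^2$. Assume that $d\ge20t^2$. Then $n\le m$, and by \eqref{e:F} it is enough to show that $|F|>m/(20t)$. Suppose not.

Write $N(v)$ for the set of neighbors of $v$ in $\lam$. For each $v$, fewer than $t$ vertices $w$ satisfy $|N(v)\setminus N(w)|<d/(2t)$, because $t$ such vertices would have more than $d/2\ge t$ common neighbors. So this inequality holds for fewer than $nt\le m/20$ edges $\{v,w\}$. By regularity, it is symmetric in $v$ and $w$.

Call a vertex \emph{busy} if it belongs to at least $d/(4t)$ pairs of $F$. There are at most $8t|F|/d$ busy vertices, and they meet at most $8t|F|\le2m/5$ edges. Hence some edge $\{v,w\}\notin F$ has no busy endpoint and satisfies $|N(v)\setminus N(w)|\ge d/(2t)$. The disjoint sets
\begin{align*}
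U&=\{u\in N(v)\setminus N(w): u\ne w,\ \{u,w\}\notin F\},\\
X&=\{x\in N(w)\setminus N(v): x\ne v,\ \{v,x\}\notin F\}
\end{align*}
each have at least $d/(4t)-1\ge t$ elements. Since $\lam$ is $K_{t,t}$--free, some $u\in U$ and $x\in X$ are not adjacent. Then $u,v,w,x$ is an induced path which violates \eqref{e:path}.
\end{proof}

\end{document}
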